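\documentclass[fontsize=12pt,parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\def\B{\mathcal B}
\def\NN{\mathcal N}
\def\FF{\mathscr F}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\dd{\mathrm d}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\one{\mathbf 1}
\def\Npb{\NN_{\mathrm{pb}}}
\def\Nw{\NN_{\mathrm w}}
\def\Nf{\NN_{\mathrm f}}
\def\Nfd{\NN_{\mathrm{fd}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{bem}[thm]{Remark}
\newtheorem{bemn}[thm]{Remarks}

\title{Minimal random attractors and the mode of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}\noindent
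Crauel and Scheutzow proved that a random dynamical system with a pullback
or a weak attractor for some family of sets has a smallest one, and that
this can fail for forward attractors. We show that the statement holds for
every mode of attraction which can be checked separately on the pieces of
a countable partition of the probability space, and that in discrete time
it holds for no other mode. In particular it holds for forward attraction
once a set of times of density zero is disregarded, and no smaller order
of magnitude will do. We give a necessary and sufficient condition for an
arbitrary family to have an attractor, and we represent the smallest weak
attractor as a limit set along one deterministic sequence. Finally, we
exhibit an analytic stochastic differential equation on the circle each of
whose forward point attractors contains a strictly smaller one.
\end{abstract}

\section{Introduction}
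An attractor of a deterministic dynamical system for a family~$\B$ of
initial sets is a compact, strictly invariant set which attracts each
member of~$\B$. Unless~$\B$ is large, there may be several. For the flow
of $\dot x=1+\cos x$ on the circle, both the rest point~$\{\pi\}$ and the
whole circle attract every point. One attractor is always the smallest,
and the reason is simple: a point which is close to two compact sets is
close to their intersection.

For random sets the meaning of ``close'' in this argument depends
on~$\omega$, and the outcome depends on the sense in which sets are
attracted. Crauel~\cite{C01} obtained a smallest pullback attractor under
a separability condition on~$\B$. Crauel and
Scheutzow~\cite[Theorems~13 and~23]{CS18} removed this condition and also
treated weak attractors, by a separate construction. They showed that a
smallest forward attractor need not exist, and Scheutzow~\cite{S19}
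modified their example to cover point attractors. Both examples are driven
by an Ornstein--Uhlenbeck process on $\R\times[0,1]$, and both depend on a
specially chosen metric. For the Euclidean metric they have a forward
attractor consisting of one point.

The aim of this paper is to find the modes of attraction for which the
theorem of Crauel and Scheutzow is true. We describe a mode by the subsets
of the product of time and probability space which it disregards, and we
call it \emph{local} if attraction on each of countably many events
implies attraction on their union. Every local mode admits smallest
attractors (Theorem~\ref{main}), and in discrete time no other mode does
(Theorem~\ref{converse}). Pullback and weak attraction are local. So is
almost sure forward attraction outside a set of times of density zero,
which gives a positive result for forward attractors. This result is
sharp: it fails if the exceptional times up to time~$T$ must have measure
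$O(r(T))$, for any prescribed $r(T)=o(T)$ (Proposition~\ref{rate}).

We also obtain more in the two cases treated in~\cite{CS18}. There a
compact attracting random set is assumed to be given. We characterize its
existence by a tightness condition, which extends the criteria of
\cite{CDS09,CGS23} from bounded or compact deterministic sets to arbitrary
families. For weak attraction of a family of random sets, we show that the
smallest attractor is the limit set along a single deterministic sequence
of times and initial sets (Theorem~\ref{weak}).

Finally, the failure for forward attractors is not an artefact of the
metric or of the noise. Adding a noise term to the equation above, we
consider
\begin{equation}\label{sde}
  \dd X=(1+\cos X)\,\dd t+\sin X\circ\dd W
\end{equation}
on the circle. This equation has forward point attractors, but each of
them contains a strictly smaller one (Theorem~\ref{circle}).

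\section{Notation and Preliminaries}
Let $(E,d)$ be a separable metric space and let $D=\{x_1,x_2,\dots\}$ be
dense in~$E$. Replacing $d$ by $d\wedge1$ affects none of the notions of
attraction below, so we assume $d\le1$. We put
$d(x,A)=\inf_{a\in A}d(x,a)$ and $d(B,A)=\sup_{x\in B}d(x,A)$, where
$d(x,\emptyset)=1$ and $d(\emptyset,A)=0$. Further,
$C^\delta=\{x:d(x,C)\le\delta\}$.

Let $\T_1\in\{\Z,\R\}$ and $\T=\T_1\cap[0,\infty)$, and let $\lambda$ be
counting measure or Lebesgue outer measure, respectively. Let
$(\vt_t)_{t\in\T_1}$ be a jointly measurable group of measure preserving
maps of a probability space $(\Omega,\FF,\P)$. We write $\P^*$ and $\P_*$
for outer and inner probability. A property holds \emph{almost surely} if
it holds on an event of probability one.

\begin{defn}
A \emph{random dynamical system (RDS)} is a measurable map
$(t,x,\omega)\mapsto\varphi(t,\omega)x$ from $\T\times E\times\Omega$
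to~$E$ which is continuous in~$x$ and satisfies
$\varphi(0,\omega)=\mathrm{id}$ and
$\varphi(t+s,\omega)=\varphi(t,\vt_s\omega)\circ\varphi(s,\omega)$ for all
$s,t,\omega$.
\end{defn}

\begin{defn}
A set $K\subset E\times\Omega$ is a \emph{closed (compact) random set} if
its sections $K(\omega)$ are closed (compact) and $d(x,K(\cdot))$ is
measurable for each~$x$. It is \emph{strictly invariant} if, for each
$t\in\T$, $\varphi(t,\omega)K(\omega)=K(\vt_t\omega)$ almost surely. It is
\emph{perfectly invariant} if this holds for all $t$ and all~$\omega$.
\end{defn}

Throughout, $\B$ is a non-empty family of arbitrary subsets of
$E\times\Omega$. For $B\subset E\times\Omega$ put
$X^B_t(\omega)=\varphi(t,\vt_{-t}\omega)B(\vt_{-t}\omega)$. Then
\begin{equation}\label{shift}
  X^B_{t+s}(\vt_s\omega)=\varphi(s,\omega)X^B_t(\omega),\qquad s,t\in\T.
\end{equation}
For $S\subset\T\times\Omega$, $F\subset\Omega$ and $s\in\T_1$ we write
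\begin{align*}
  S|F&=S\cap(\T\times F),&
  \sigma_sS&=\{(t,\omega)\in\T\times\Omega:(t-s,\vt_{-s}\omega)\in S\},\\
  S_t&=\{\omega:(t,\omega)\in S\},&
  J_S(\omega)&=\{t\in\T:(t,\vt_t\omega)\in S\}.
\end{align*}

\begin{defn}
A \emph{mode of attraction} is a family $\NN$ of subsets of
$\T\times\Omega$, called \emph{negligible}, such that
\begin{enumerate}[(M1)]
\item subsets and finite unions of negligible sets are negligible;
\item $\{(t,\omega):t\le T\}$ is negligible for every~$T$, and so is
  $\T\times N$ for every null set~$N$;
\item if $S$ is negligible, then so is $\sigma_sS$ for every $s\in\T_1$.
\end{enumerate}
The mode is \emph{local} if, for every $S$ and all $F_1,F_2,\ldots\in\FF$,
\[
  S|F_n\in\NN\ \text{ for all }n\quad\Longrightarrow\quad
  S\,\big|\,{\textstyle\bigcup_n}F_n\in\NN.
\]
\end{defn}

\begin{defn}\label{attr}
A closed random set $K$ \emph{attracts} $\B$ with respect to~$\NN$ if
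\[
  \bigl\{(t,\omega):d\bigl(X^B_t(\omega),K(\omega)\bigr)>\eps\bigr\}\in\NN
  \qquad\text{for all }B\in\B,\ \eps>0.
\]
If $K$ is also compact and strictly invariant, it is an \emph{attractor}
for~$\B$. An attractor is \emph{minimal} if it is almost surely contained
in each attractor for~$\B$. It is \emph{inclusion-minimal} if it agrees
almost surely with each attractor for~$\B$ which it contains almost
surely. If $\B$ consists of the deterministic singletons, we speak of
\emph{point attractors}.
\end{defn}

The main examples are
\begin{align*}
  \Npb&=\bigl\{S:\{t:(t,\omega)\in S\}\text{ is bounded a.s.}\bigr\},\\
  \Nw&=\bigl\{S:\P^*(S_t)\to0\text{ as }t\to\infty\bigr\},\\
  \Nf&=\bigl\{S:J_S(\omega)\text{ is bounded a.s.}\bigr\},\\
  \Nfd&=\bigl\{S:\lambda(J_S(\omega)\cap[0,T])=o(T)\text{ a.s.}\bigr\}.
\end{align*}
The first three give the pullback attractors of~\cite{CF94}, the weak
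attractors of~\cite{O99} and the forward attractors, exactly as defined
in~\cite{CS18}. Attractors for~$\Nfd$ will be called \emph{forward
attractors in density}. Here the requirement is that, for each $B\in\B$
and $\eps>0$, the times with
$d(\varphi(t,\omega)B(\omega),A(\vt_t\omega))>\eps$ almost surely have
density zero.

\begin{prop}\label{modes}
$\Npb$, $\Nw$ and $\Nfd$ are local modes. In discrete time $\Nf$ is a mode.
\end{prop}

\begin{proof}
Properties (M1) and (M2) are clear, using Fubini's theorem for $\Nfd$.
Property (M3) follows from $(\sigma_sS)_t=\vt_sS_{t-s}$ and
$J_{\sigma_sS}(\omega)=(J_S(\omega)+s)\cap\T$.

Locality of $\Npb$ is immediate. Suppose that all $S|F_n$ are negligible,
and put $F=\bigcup_nF_n$ and $G_m=F\setminus\bigcup_{n\le m}F_n$, so that
$\P(G_m)\to0$. For $\Nw$ we get $\limsup_t\P^*(S_t\cap F)\le\P(G_m)$ for
every~$m$. For $\Nfd$, the upper density of $J_{S|F}(\omega)$ is almost
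surely at most the density $g_m(\omega)$ of $\{t:\vt_t\omega\in G_m\}$. By
Birkhoff's theorem $g_m$ exists and $\E g_m=\P(G_m)$. Hence
$\inf_mg_m=0$ almost surely.
\end{proof}

\begin{bemn}
(i) In continuous time $\Nf$ may violate (M2), since an orbit of~$\vt$ can
meet a null set at arbitrarily large times. Definition~\ref{attr} still
applies to it.

(ii) Convergence along an ideal is a classical notion, see~\cite{KSW}.
Deterministic counterparts of attractors in density are the minimal centre
of attraction~\cite{NS} and the statistical attractors of Ilyashenko,
see~\cite{Cat}. Related notions for RDS are discussed in~\cite{Ash}.
\end{bemn}

For a local mode and $S\subset\T\times\Omega$ define
\[
  \pi(S)=\sup\{\P(F):F\in\FF,\ S|F\in\NN\}.
\]
By locality, the union $F(S)$ of a maximizing sequence attains the
supremum. Thus $S|F$ is negligible if and only if $F\subset F(S)$ almost
surely.

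\section{Existence of a minimal attractor for $\B$}
This section contains the positive result. The state space need not be
complete, except where this is stated.

\begin{thm}\label{main}
Let $\NN$ be a local mode, $\varphi$ an RDS on~$E$, and $\B$ an arbitrary
family of subsets of $E\times\Omega$.
\begin{enumerate}[(i)]
\item If some compact random set attracts~$\B$, then $\B$ has a minimal
  attractor~$A$. It is almost surely contained in every closed random set
  which attracts~$\B$, it can be chosen perfectly invariant, and it is the
  minimal attractor of a countable subfamily of~$\B$.
\item The hypothesis of (i) holds if for every $\eps>0$ there is a compact
  set $C\subset E$ such that
  \begin{equation}\label{tight}
    \pi\bigl(\{(t,\omega):X^B_t(\omega)\not\subset C^\delta\}\bigr)
    \ge1-\eps
  \end{equation}
  for all $\delta>0$ and all finite unions $B$ of members of~$\B$. If $E$
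  is Polish, this condition is also necessary.
\end{enumerate}
\end{thm}

\begin{bemn}
(i) For $\Npb$ and $\Nw$, part~(i) contains Theorems~13 and~23
of~\cite{CS18}. The attracting set assumed there agrees almost surely with
a compact random set, see \cite[Remarks~11(iv)]{CS18}.

(ii) For $\Nfd$ we obtain the following. If some compact random set
attracts $\B$ forward, or only forward in density, then there is a minimal
forward attractor in density, and it lies in every forward attractor.

(iii) For $\Npb$, the left side of~\eqref{tight} is the inner probability
that $X^B_t\subset C^\delta$ for all large~$t$. For bounded or compact
deterministic sets this gives, up to a change of~$\eps$, the criteria
of~\cite{CGS23}.
\end{bemn}

We construct $A$ as an essential intersection of attracting sets.
Stability under countable intersections, and the derivation of invariance
from minimality, appear for weak attraction in Steps~2 and~5 of the proof
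of \cite[Theorem~23]{CS18}. Lemma~\ref{compare} isolates what these
arguments need from the mode.

A function $h:E\times\Omega\to[0,\infty)$ is a \emph{Carath\'eodory
function} if it is continuous in~$x$ and measurable in~$\omega$. It is
then jointly measurable. For a compact random set~$K$ put
$K_h(\omega)=\{x\in K(\omega):h(x,\omega)=0\}$.

\begin{lemma}\label{meas}
Let $K$ be a compact random set, $h$ a Carath\'eodory function and
$s\in\T$. Then $\inf_{x\in K(\omega)}h(x,\omega)$ is measurable, and $K_h$
and $\omega\mapsto\varphi(s,\omega)K(\omega)$ are compact random sets.
\end{lemma}

\begin{proof}
With $\inf\emptyset=\infty$, compactness and continuity give
\[
  \inf_{x\in K(\omega)}h(x,\omega)
  =\sup_{j\in\N}\,\inf\{h(x,\omega):x\in D,\ d(x,K(\omega))<1/j\},
\]
which is measurable. The other claims follow from
\begin{align*}
  d(y,K_h(\omega))&=1\wedge\sup_{n\in\N}\inf_{x\in K(\omega)}
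     \bigl(d(y,x)+nh(x,\omega)\bigr),\\
  d(y,\varphi(s,\omega)K(\omega))&=1\wedge\inf_{x\in K(\omega)}
     d(y,\varphi(s,\omega)x).\qedhere
\end{align*}
\end{proof}

For a Carath\'eodory function $f$ put
\[
  S^B(f,\eps)=\{(t,\omega):f(x,\omega)>\eps
     \text{ for some }x\in X^B_t(\omega)\}.
\]
We say that $f$ \emph{vanishes along}~$\B$ if $S^B(f,\eps)$ is negligible
for all $B\in\B$ and $\eps>0$. Thus $K$ attracts $\B$ if and only if
$d_K(x,\omega):=d(x,K(\omega))$ vanishes along~$\B$. By (M1), this
property is preserved under finite sums and under uniformly convergent
series.

\begin{lemma}\label{compare}
Let $\NN$ be local and let $f,g,h$ be Carath\'eodory functions.
\begin{enumerate}[(i)]
\item Suppose that $f(y_n,\omega)\to0$ implies $g(y_n,\omega)\to0$, for
  every $\omega$ and every sequence $(y_n)$ in~$E$. If $f$ vanishes
  along~$\B$, then so does~$g$.
\item If a compact random set $K$ attracts $\B$ and $h$ vanishes
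  along~$\B$, then $K_h$ attracts~$\B$.
\item For $s\in\T$, the function $f$ vanishes along~$\B$ if and only if
  $f^s(x,\omega):=f(\varphi(s,\omega)x,\vt_s\omega)$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\eps>0$ and let
\[
  F_n=\{\omega:g(x,\omega)\le\eps\text{ for all }x\in D
       \text{ with }f(x,\omega)<2/n\}.
\]
These sets are measurable, and by assumption they cover~$\Omega$. By
continuity, $D$ may be replaced by $E$ in their definition. Hence
$S^B(g,\eps)|F_n\subset S^B(f,1/n)$ is negligible for every~$n$. By
locality $S^B(g,\eps)$ is negligible.

(ii) Apply (i) to $f=d_K+h$ and $g=d_{K_h}$. Indeed, if
$f(y_n,\omega)\to0$, then every subsequence of $(y_n)$ has a further
subsequence converging to a point of $K_h(\omega)$.

(iii) By~\eqref{shift} we have $S^B(f^s,\eps)=\sigma_{-s}S^B(f,\eps)$.
Also, $\sigma_sS^B(f^s,\eps)$ is the part of $S^B(f,\eps)$ where $t\ge s$.
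Now use (M2) and (M3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a closed random set $K$ put $\Phi(K)=\E\sum_i2^{-i}d(x_i,K)$. If
$K\subset K'$ almost surely, then $\Phi(K)\ge\Phi(K')$, with equality only
if $K=K'$ almost surely.

\emph{Step 1: there is a smallest attracting set.}
Choose compact random sets $K_n$ attracting~$\B$ such that $\Phi(K_n)$
tends to the supremum of $\Phi$ over all such sets. The function
$h=\sum_n2^{-n}d_{K_n}$ vanishes along~$\B$. By Lemmas~\ref{meas}
and~\ref{compare}(ii), $A:=(K_1)_h=\bigcap_nK_n$ is a compact random set
attracting~$\B$, and it attains the supremum. Let $K$ be any closed random
set attracting~$\B$. Then $A\cap K=A_{d_K}$ is a compact random set
attracting~$\B$, so $\Phi(A\cap K)=\Phi(A)$. Hence $A\subset K$ almost
surely.

\emph{Step 2: $A$ is strictly invariant.}
Fix $s\in\T$. By Lemma~\ref{compare}(iii), $h=(d_A)^s$ vanishes
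along~$\B$. So $A_h$ attracts~$\B$, and $A_h=A$ almost surely by Step~1.
This says that $\varphi(s,\omega)A(\omega)\subset A(\vt_s\omega)$ almost
surely.

Next let $A'(\omega)=\varphi(s,\vt_{-s}\omega)A(\vt_{-s}\omega)$. Then
\[
  (d_{A'})^s(x,\omega)
  =d\bigl(\varphi(s,\omega)x,\varphi(s,\omega)A(\omega)\bigr).
\]
Since $A(\omega)$ is compact and $\varphi(s,\omega)$ is continuous,
Lemma~\ref{compare}(i) applies to $f=d_A$ and $g=(d_{A'})^s$. By
Lemma~\ref{compare}(iii), $A'$ attracts~$\B$. So $A\subset A'$ almost
surely, which is the reverse inclusion. Thus $A$ is the minimal attractor.
Proposition~\ref{perf} provides a perfectly invariant version, which still
attracts by (M2).

\emph{Step 3: a countable subfamily suffices.}
Let $A[\B']$ be the minimal attractor of a subfamily $\B'\subset\B$. It
increases with~$\B'$. By taking the union of a minimizing sequence we find
a countable $\B_0$ which minimizes $\Phi(A[\B_0])$ among countable
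subfamilies. Then $A[\B_0\cup\{B\}]=A[\B_0]$ almost surely for each
$B\in\B$. So $A[\B_0]$ attracts~$\B$, and it equals $A$ almost surely.

\emph{Step 4: proof of (ii).}
Let $C_m$ be the compact set belonging to $\eps=1/m$, and let
$S_m^{B,\delta}=\{(t,\omega):X_t^B(\omega)\not\subset C_m^\delta\}$, where
$B$ is a finite union of members of~$\B$. Since
\[
  S_m^{B,\delta}\cup S_m^{B',\delta'}
  \subset S_m^{B\cup B',\,\delta\wedge\delta'},
\]
every finite intersection of the events $F(S_m^{B,\delta})$ has
probability at least $1-1/m$. Let $G_m$ be a countable intersection of
these events which has the smallest possible probability. Then
$\P(G_m)\ge1-1/m$, and $G_m\subset F(S_m^{B,\delta})$ almost surely for
all $B$ and~$\delta$. Define $K(\omega)=C_m$ on
$G_m':=G_m\setminus\bigcup_{j<m}G_j$, and $K(\omega)=\emptyset$ on the
remaining null set. This is a compact random set, and
$S^B(d_K,\delta)|G_m'=S_m^{B,\delta}|G_m'$ is negligible for every~$m$. By
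locality, $K$ attracts~$\B$.

Conversely, let $E$ be Polish and let a compact random set $K$
attract~$\B$. By \cite[Proposition~2.15]{C02} there is a compact $C$ such
that $F=\{\omega:K(\omega)\subset C\}$ has probability at least $1-\eps$.
The restriction to~$F$ of the set in~\eqref{tight} is contained in the
negligible set $S^B(d_K,\delta)$. This proves~\eqref{tight}.
\end{proof}

\section{A criterion and a formula for weak attractors}
In this section $E$ is Polish and $\NN=\Nw$. We make
condition~\eqref{tight} explicit, and we identify the minimal attractor.

\begin{thm}\label{weak}
\begin{enumerate}[(i)]
\item $\B$ has a weak attractor if and only if for every $\eps>0$ there is
  a compact set $C\subset E$ such that
  \begin{equation}\label{multi}
    \liminf_{t_1,\dots,t_k\to\infty}
    \P_*\bigl(X^B_{t_1}\cup\dots\cup X^B_{t_k}\subset C^\delta\bigr)
    \ge1-\eps
  \end{equation}
  for all $k\in\N$, all $\delta>0$ and all finite unions $B$ of members
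  of~$\B$.
\item Suppose that $\B$ has a weak attractor and that its members are
  product measurable. Then there are deterministic sequences
  $t_n\uparrow\infty$ and $B_n\in\B$ such that the minimal weak
  attractor~$A$ satisfies, almost surely,
  $d(X^{B_n}_{t_n}(\omega),A(\omega))\to0$ and
  \begin{equation}\label{formula}
    A(\omega)=\bigcap_{m\ge1}\overline{\bigcup_{n\ge m}
      \varphi(t_n,\vt_{-t_n}\omega)B_n(\vt_{-t_n}\omega)}.
  \end{equation}
\end{enumerate}
\end{thm}

\begin{bem}
For the family of all bounded, or of all compact, deterministic sets,
$k=1$ suffices in~\eqref{multi}, and the attractor has been constructed as
a limit set along a sequence; see \cite[Theorems~4.2 and~4.4]{CDS09}.
Those proofs use that $C$ itself is attracted. For a general family no
fixed $k$ suffices. Let $\omega=(\omega_n)_{n\in\Z}$ be independent
standard normal variables, $\vt$ the shift,
$\varphi(t,\omega)x=x+\omega_t-\omega_0$ on~$\R$, and $\B=\{\{0\}\}$. Then
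$X^{\{0\}}_t(\omega)=\{\omega_0-\omega_{-t}\}$. For each $k$ and~$\eps$
some $C$ satisfies~\eqref{multi}. But for fixed $C$ and $\delta<1$ the
left side tends to~$0$ as $k\to\infty$, so there is no weak attractor.
\end{bem}

For $S\subset\T\times\Omega$ let $\hat S_t\in\FF$ be a measurable hull
of~$S_t$. Thus $S_t\subset\hat S_t$ and
$\P^*(S_t\cap F)=\P(\hat S_t\cap F)$ for all $F\in\FF$.

\begin{lemma}\label{hilbert}
Let $S\subset\T\times\Omega$.
\begin{enumerate}[(i)]
\item $\displaystyle\pi(S)=\inf_{k\in\N}\liminf_{t_1,\dots,t_k\to\infty}
  \P_*\bigl(S_{t_1}^c\cap\dots\cap S_{t_k}^c\bigr)$.
\item There are sequences $\tau^j_n\uparrow\infty$ $(n\to\infty)$,
  $j\in\N$, with the following property. Let $F\in\FF$, and suppose that
  for each~$j$ we have $\one_{F\cap\hat S_t}\to0$ almost surely along some
  subsequence of $(\tau^j_n)_n$. Then $S|F\in\Nw$.
\end{enumerate}
\end{lemma}

\begin{proof}
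Let $\mathcal L$ be the set of weak limits in $L^2(\P)$ of sequences
$\one_{\hat S_{t_n}}$ with $t_n\uparrow\infty$. Its members take values in
$[0,1]$. Choose $f_1,f_2,\ldots\in\mathcal L$ such that
$M=\bigcup_j\{f_j>0\}$ has the largest possible probability, and let
$(\tau^j_n)_n$ be a sequence of times which produces~$f_j$. Every
$f\in\mathcal L$ vanishes almost surely outside~$M$. Bounded sequences in
$L^2$ have weakly convergent subsequences, so
\begin{equation}\label{outM}
  \P(\hat S_t\setminus M)\to0\qquad(t\to\infty).
\end{equation}
If $F$ is as in~(ii), then $\E(f_j\one_F)=0$ for all~$j$. So $F\cap M$ is
a null set, and $S|F\in\Nw$ by~\eqref{outM}. This proves~(ii). In the same
way $S|F\in\Nw$ implies $\P(F\cap M)=0$, and therefore $\pi(S)=\P(M^c)$.

The inner probability in~(i) equals
$\E\prod_{i\le k}(1-\one_{\hat S_{t_i}})$. By~\eqref{outM} its lower limit
is at least $\P(M^c)$. For the other inequality take $k=ml$ and send the
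times to infinity one after another, using each of the sequences
$\tau^1,\dots,\tau^m$ exactly $l$ times. The iterated limit is
$\E\prod_{j\le m}(1-f_j)^l$, and it bounds the lower limit from above.
Letting $l\to\infty$ and then $m\to\infty$ gives $\P(M^c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Part~(i) follows from Theorem~\ref{main} and Lemma~\ref{hilbert}(i).

For~(ii), let $\B_0\subset\B$ be countable with minimal attractor~$A$, and
let $\mathcal U$ be a countable base of~$E$. For $B\in\B_0$ and
$U\in\mathcal U$ put
$S^{B,U}=\{(t,\omega):X^B_t(\omega)\cap U\neq\emptyset\}$. Each section
$S^{B,U}_t$ is the projection of a measurable subset of $E\times\Omega$.
By the projection theorem \cite[III.44]{DM} it differs from its hull by a
null set. Lemma~\ref{hilbert}(ii) provides sequences $\tau^{B,U,j}$.

Enumerate the triples $(B,U,j)$ so that each occurs infinitely often. If
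$(B,U,j)$ is the $n$-th triple, let $B_n=B$ and choose a term $t_n$ of
$\tau^{B,U,j}$ so large that $t_n\ge t_{n-1}+1$ (where $t_0=0$) and
\[
  \P^*\bigl(d(X^{B_n}_{t_n},A)>2^{-n}\bigr)\le2^{-n}.
\]
By the Borel--Cantelli lemma, $d(X^{B_n}_{t_n},A)\to0$ almost surely. This
gives the inclusion ``$\supset$'' in~\eqref{formula}.

Fix $U\in\mathcal U$, and let $G$ be the event that
$\omega\in\hat S^{B_n,U}_{t_n}$ for only finitely many~$n$. By
Lemma~\ref{hilbert}(ii), $S^{B,U}|G$ is negligible for each $B\in\B_0$.
Hence $h(x,\omega)=\one_G(\omega)\,d(x,E\setminus U)$ vanishes
along~$\B_0$. By Lemma~\ref{compare}(ii) and Theorem~\ref{main}(i),
$A_h=A$ almost surely. That is, $A(\omega)\cap U=\emptyset$ almost surely
on~$G$. So, almost surely, each $U\in\mathcal U$ which meets $A(\omega)$
meets $X^{B_n}_{t_n}(\omega)$ for infinitely many~$n$. This gives the
inclusion ``$\subset$''.
\end{proof}

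\section{Non-existence of a minimal attractor}
We now show that in discrete time locality cannot be weakened, and then
that the density condition in $\Nfd$ is optimal. From here on
$\hat\R=\R\cup\{\infty\}$ is the circle with the chordal metric
\[
  d(u,v)=\frac{|u-v|}{\sqrt{(1+u^2)(1+v^2)}},\qquad
  d(u,\infty)=\frac1{\sqrt{1+u^2}}.
\]
Affine maps of $\R$ are extended by $\infty\mapsto\infty$. We shall use
that
\begin{equation}\label{chord}
  d(u,v)\le|u-v|/|u|\qquad(u,v\in\R,\ u\ne0).
\end{equation}

\begin{thm}\label{converse}
Let $\T_1=\Z$ and let $\NN$ be a mode of attraction. The following are
equivalent.
\begin{enumerate}[(i)]
\item $\NN$ is local.
\item For every RDS over $\vt$, every family which has an attractor has a
  minimal one.
\item For the translation $\varphi(t,\omega)k=k+t$ on the compact space
  $E=\Z\cup\{\infty\}$, every set $B\subset E\times\Omega$ has an
  inclusion-minimal attractor.
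\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{main} shows that (i) implies~(ii). Since the whole space is
an attractor for the translation, (ii) implies~(iii).

Suppose that $\NN$ is not local. Then there are a set $S\notin\NN$ and
events $F_n$ covering~$\Omega$ with $S|F_n\in\NN$ for all~$n$. Define
$B(\omega)=\{-t:t\in J_S(\omega)\}$. For $k\in\Z$ we have
$k\in X^B_t(\omega)$ if and only if $(t-k,\vt_{-k}\omega)\in S$. So, for
every $H\subset\Omega$,
\begin{equation}\label{code}
  \{(t,\omega):k\in X^B_t(\omega),\ \vt_{-k}\omega\in H\}=\sigma_k(S|H).
\end{equation}
Let $A$ be any attractor for~$B$ and let $F=\{\omega:0\in A(\omega)\}$. By
strict invariance, $A(\omega)\cap\Z=\{k:\vt_{-k}\omega\in F\}$ almost
surely. By Poincar\'e recurrence this set is almost surely empty or
infinite. Hence, almost surely, $A(\omega)$ is empty or contains~$\infty$.

The point $0$ has distance more than $1/2$ from the rest of~$E$.
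So~\eqref{code} with $k=0$ shows that $S|F^c\subset S^B(d_A,1/2)$ is
negligible. As $S$ is not negligible, $\P(F)>0$. Choose $n$ such that
$G=F\cap F_n$ has positive probability, and put
\[
  A'(\omega)=A(\omega)\setminus\{k\in\Z:\vt_{-k}\omega\in G\}.
\]
This is a strictly invariant compact random set, and
$0\in A(\omega)\setminus A'(\omega)$ on~$G$.

It remains to see that $A'$ attracts~$B$. Given $\eps>0$, choose $m$ with
$d(k,\infty)\le\eps$ for $|k|>m$. Let $\omega$ lie outside the null sets
above, and let $k\in X^B_t(\omega)$ satisfy $d(k,A'(\omega))>\eps$. If
$|k|>m$, then $\infty\notin A(\omega)$, so $A(\omega)=\emptyset$ and
$(t,\omega)\in S^B(d_A,1/2)$. If $|k|\le m$, then
$\vt_{-k}\omega\in F^c\cup G$, and by~\eqref{code} the pair $(t,\omega)$
lies in the negligible set $\sigma_k(S|(F^c\cup G))$. Thus
$S^B(d_{A'},\eps)$ is negligible. So no attractor for $B$ is
inclusion-minimal, and (iii) fails.
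\end{proof}

\begin{bem}
The restriction to discrete time is needed. Let $\T_1=\R$, and let
$(F_n)_{n\in\N}$ be a partition of $\Omega$ into events of positive
probability. Call $S$ negligible if
$S\setminus((Q+\Z)\times\Omega)\in\Npb$ for some finite $Q\subset\R$. The
set $\bigcup_n(\frac1n+\N)\times F_n$ shows that this mode is not local.

Let $A$ be an attractor for this mode and let $B\in\B$. There is a
countable set $Q'$ such that $d(X^B_t,A)\to0$ almost surely along
$t\notin Q'$. Choose $s>0$ with $Q'\cap(Q'+s)=\emptyset$. By~\eqref{shift},
invariance and compactness, the convergence also holds along
$t\notin Q'+s$. So the attractors for this mode are the pullback
attractors, and statement~(ii) of the theorem holds.
\end{bem}

The next result holds in discrete and in continuous time. It reflects the
absence of a rate in the ergodic theorem, cf.~\cite{Kr}.

\begin{prop}\label{rate}
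Let $\P$ be ergodic and without atoms, and let $r:\T\to[1,\infty)$ satisfy
$r(T)=o(T)$. There is an RDS on $\hat\R$ which has two forward point
attractors with intersection $\{\infty\}$, and for which
\begin{equation}\label{often}
  \limsup_{T\to\infty}
  \frac{\lambda\{t\in\T:t\le T,\ \varphi(t,\omega)0\in[0,1]\}}{r(T)}=\infty
  \qquad\text{almost surely.}
\end{equation}
Consequently it has no minimal forward point attractor, and it has no
minimal point attractor if $o(T)$ is replaced by $O(r(T))$ in the
definition of~$\Nfd$.
\end{prop}

\begin{proof}
Choose events $H_k$ with $\P(H_k)=2^{-k}$. After removing a null set, each
$\omega$ lies in only finitely many of them. By the ergodic theorem there
are $T_k\in\T$, $T_k\ge k$, such that $k\,r(T_k)\le2^{-k-1}T_k$ and
\[
  \P\bigl(\lambda\{t\in\T:t\le T_k,\ \vt_t\omega\in H_k\}<2^{-k-1}T_k\bigr)
  \le2^{-k}.
\]
Let $N(\omega)=\max(\{1\}\cup\{T_k:\omega\in H_k\})$ and define an RDS by
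\[
  \varphi(t,\omega)u=\frac{N(\omega)u+t}{N(\vt_t\omega)}.
\]
If $t\le T_k$ and $\vt_t\omega\in H_k$, then $\varphi(t,\omega)0\in[0,1]$.
So~\eqref{often} follows from the Borel--Cantelli lemma. By~\eqref{chord},
for all $u,v\in\R$,
\begin{equation}\label{sync1}
  d(\varphi(t,\omega)u,\varphi(t,\omega)v)
  \le\frac{N(\omega)|u-v|}{|N(\omega)u+t|}\to0\qquad(t\to\infty).
\end{equation}

In discrete time let $g=\one_{H_1}$. In continuous time let
$g(\omega)=\frac1a\int_0^a\one_{H_1}(\vt_s\omega)\,\dd s$, where $a>0$ is
so small that both $\{g<1/3\}$ and $\{g>2/3\}$ have positive probability.
Such an $a$ exists by Lebesgue's differentiation theorem and Fubini's
theorem. In both cases $s\mapsto g(\vt_s\omega)$ is continuous on~$\T_1$.
Let $A_1(\omega)$ be the closure of
\[
  \{\infty\}\cup\{-s/N(\omega):s\in\T_1,\ g(\vt_s\omega)<1/3\},
\]
and define $A_2(\omega)$ in the same way with the condition
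$g(\vt_s\omega)>2/3$. It suffices to use rational~$s$, so these are
compact random sets. They are perfectly invariant and meet only
in~$\infty$. By ergodicity each of them almost surely contains a finite
point. By~\eqref{sync1} both are forward point attractors.

In either of the two senses in the statement, a minimal point attractor
would be contained in $\{\infty\}$ almost surely. By~\eqref{often} it
would not attract~$0$.
\end{proof}

\section{An example on the circle}
The system in Proposition~\ref{rate} was built from an unbounded random
change of scale. We now show that Brownian noise and analytic coefficients
produce the same effect, in a stronger form. Since the circle is compact,
the choice of the metric plays no role.

\begin{thm}\label{circle}
The RDS generated by the Stratonovich equation~\eqref{sde} on
$\R/2\pi\Z$ has forward point attractors. For each forward point
attractor~$A$ there is a forward point attractor $A'$ with
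$A'(\omega)\subsetneq A(\omega)$ almost surely. In particular, none of
them is minimal or even inclusion-minimal.
\end{thm}

\begin{proof}
The substitution $u=\tan(X/2)$ identifies the circle with $\hat\R$ and
turns~\eqref{sde} into $\dd u=\dd t+u\circ\dd W$, with $\infty$ as a fixed
point. Put $I_t(\omega)=\int_0^te^{-\omega(s)}\,\dd s$. Let $\Omega$ be
the set of unbounded continuous functions $\omega:\R\to\R$ with
$\omega(0)=0$ and $I_t(\omega)\to\pm\infty$ as $t\to\pm\infty$. Brownian
motion spends an infinite amount of time below zero in each time
direction, so $\Omega$ has full Wiener measure. It is invariant under the
ergodic shift $\vt_t\omega=\omega(t+\cdot)-\omega(t)$. The RDS is
\[
  \varphi(t,\omega)u=e^{\omega(t)}\bigl(u+I_t(\omega)\bigr),
\]
and it satisfies the cocycle identity for all real times.

Note that $\vt_p\omega\ne\omega$ for $\omega\in\Omega$ and $p\neq0$.
Otherwise $\omega$ would be the sum of a periodic and a linear function,
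and then either $\omega$ would be bounded or $I_t(\omega)$ would converge
in one direction.

\emph{Step 1: a perfectly invariant compact random set which almost surely
contains $\infty$ and a finite point is a forward point attractor.}
By~\eqref{chord}, for all $u,v\in\R$,
\begin{equation}\label{sync2}
  d(\varphi(t,\omega)u,\varphi(t,\omega)v)
  \le\frac{|u-v|}{|u+I_t(\omega)|}\to0\qquad(t\to\infty).
\end{equation}
Taking for $v$ a finite point of the set proves the claim. In particular,
$\hat\R$ is a forward point attractor.

\emph{Step 2: a forward point attractor $A$ almost surely contains
$\infty$ and a finite point.}
The variable $d(\infty,A(\vt_t\omega))$ tends to zero, and its law does
not depend on~$t$. Hence $\infty\in A(\omega)$ almost surely. The process
$Y_t=\log(\varphi(t,\omega)1)$ solves $\dd Y=e^{-Y}\dd t+\dd W$. Its scale
function $\int_0^y\exp(2e^{-z}-2)\,\dd z$ maps $\R$ onto~$\R$, so $Y$ is
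recurrent \cite[Proposition~5.5.22]{KS}. Almost surely, therefore,
$\varphi(t,\omega)1\in(\frac12,2)$ for arbitrarily large rational~$t$.
Almost surely on the event $A(\omega)=\{\infty\}$ we have
$A(\vt_t\omega)=\{\infty\}$ for all rational $t\ge0$. Since $A$
attracts the point~$1$, this event is null.

\emph{Step 3: construction of $A'$.}
By Proposition~\ref{perf} and Step~2 we may change $A$ on a null set so
that it is perfectly invariant and always contains~$\infty$. For $u\in\R$
let $\tau(u,\omega)$ be the unique time at which the orbit of $u$ passes
through~$0$, that is, $I_{\tau(u,\omega)}(\omega)=-u$. This function is
continuous and injective in~$u$ and measurable in~$\omega$. By the cocycle
identity,
\begin{equation}\label{tau}
  \tau(\varphi(t,\omega)u,\vt_t\omega)=\tau(u,\omega)-t.
\end{equation}
We label the orbit by the noise seen from this time,
$\kappa(u,\omega)=\vt_{\tau(u,\omega)}\omega$. By~\eqref{tau} the label is
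constant along orbits. Since the shift has no periodic points, different
$u$ have different labels for given~$\omega$.

Almost surely $A(\omega)$ has at least two finite points. To see this, let
$G_m$ be the event that $|\tau(u,\omega)|\le m$ for some finite
$u\in A(\omega)$. It is measurable by Lemma~\ref{meas}, because the
condition on $u$ defines a compact random interval. By Step~2 almost every
$\omega$ lies in some~$G_m$. By Poincar\'e recurrence, almost every
$\omega\in G_m$ has $\vt_n\omega\in G_m$ for some integer $n>2m$. By
invariance and~\eqref{tau}, $A(\omega)$ then also contains a finite point
$u'$ with $\tau(u',\omega)\ge n-m>m$.

For $q,c\in\Q$ define
\[
  A^{q,c}(\omega)=\{\infty\}\cup
  \{u\in A(\omega)\cap\R:\kappa(u,\omega)(q)\le c\}.
\]
This is the set $A_h$ for the Carath\'eodory function
\[
  h(u,\omega)=d(u,\infty)\min\{1,(\kappa(u,\omega)(q)-c)^+\},\qquad
  h(\infty,\omega)=0.
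\]
So it is a compact random set, and it is perfectly invariant. Two
different labels differ at some rational time. Hence the countably many
events
\[
  \{\omega:\{\infty\}\neq A^{q,c}(\omega)\neq A(\omega)\},\qquad q,c\in\Q,
\]
cover almost all of~$\Omega$. They are shift invariant, so by ergodicity
one of them has probability one. By Step~1 the corresponding set
$A'=A^{q,c}$ is a forward point attractor.
\end{proof}

\begin{bemn}
(i) Estimate~\eqref{sync2} is a continuous time form of the local
contraction of critical affine recursions, discovered by Babillot,
Bougerol and Elie~\cite{BBE}.

(ii) In this example $\{\infty\}$ is both the minimal weak point attractor
and the minimal forward point attractor in density. Indeed, for $t\ge L$
we have $\varphi(t,\omega)0\ge V_L(\vt_t\omega)$, where
$V_L=-I_{-L}\uparrow\infty$ as $L\to\infty$. So $\P(V_L\le R)$ bounds both
the upper limit of $\P(\varphi(t,\cdot)0\le R)$ and, almost surely, the
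upper density of the times at which $\varphi(t,\omega)0\le R$. Other
finite points are covered by~\eqref{sync2}.

(iii) Equation~\eqref{sde} is degenerate. We do not know whether an
elliptic equation on a compact manifold can fail to have a minimal forward
point attractor.
\end{bemn}

\section{Perfection}
The following result was used in Theorems~\ref{main} and~\ref{circle}. Its
proof adapts the usual method for perfecting cocycles, see~\cite{AS95}.

\begin{prop}\label{perf}
Every strictly invariant compact random set $A$ agrees almost surely with
a perfectly invariant compact random set.
\end{prop}

\begin{proof}
For $r\le s$ in $\T_1$ put
$A_{r,s}(\omega)=\varphi(s-r,\vt_r\omega)A(\vt_r\omega)$. The proof of
Lemma~\ref{meas} shows that $d(x,A_{r,s}(\omega))$ is jointly measurable
in $(r,s,\omega)$. Let $\Omega_1$ be the set of all $\omega$ such that
$A_{r,s}(\omega)=A(\vt_s\omega)$ for $\lambda\otimes\lambda$-almost all
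pairs $r\le s$. By Fubini's theorem $\Omega_1$ is measurable and has
probability one. It is invariant, because
$A_{r,s}(\vt_t\omega)=A_{r+t,s+t}(\omega)$.

For $\omega\in\Omega_1$ and almost all $r\le s\le0$,
\[
  A_{r,0}(\omega)=\varphi(-s,\vt_s\omega)A_{r,s}(\omega)=A_{s,0}(\omega).
\]
So there is a compact set $\tilde A(\omega)$ with
$A_{r,0}(\omega)=\tilde A(\omega)$ for almost all $r\le0$. Put
$\tilde A(\omega)=\emptyset$ outside~$\Omega_1$. On $\Omega_1$ we have
\[
  d(x,\tilde A(\omega))
  =\int_{\T_1\cap[-1,0)}d(x,A_{r,0}(\omega))\,\lambda(\dd r).
\]
Hence $\tilde A$ is a compact random set, and $\tilde A=A$ almost surely
by Fubini's theorem. Finally, let $\omega\in\Omega_1$ and $t\in\T$. For
almost every $r\le0$,
\[
  \varphi(t,\omega)\tilde A(\omega)=A_{r,t}(\omega)
  =A_{r-t,0}(\vt_t\omega)=\tilde A(\vt_t\omega).\qedhere
\]
\end{proof}

\end{document}
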